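# Analog black hole formation as an exact percolation transition: Critical exponents, charged horizons and a hoop theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jaiswal and Shankaranarayanan proposed that black hole (BH) formation in a chiral spin chain is a percolation transition, on the evidence of two exponents, $1.11$ and $0.53$, fitted for at most twenty spins. We prove an exact correspondence for the same mean-field chain with open ends, at every even length and for arbitrary positive couplings. We first solve the original deterministic model and find that its mass exponent tends to $1$, so its bond rule must be changed. The determinant of the Hamiltonian supplies a random rule with no adjustable constant. Under this rule, percolation is guaranteed precisely until the ground state undergoes its first level crossing. In the continuum limit the cluster ends at the horizon and determines the lapse and the surface gravity. For the original profile, its energy reproduces the Komar mass throughout the BH phase, and the exponents are exactly $\nu=1$ and $\beta=1/2$. We also locate the lattice threshold of a Reissner–Nordström BH and prove both halves of a hoop conjecture with optimal constants.

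## I. INTRODUCTION

Much about the formation of black holes (BHs) is still conjectural. Cosmic censorship asserts that collapse conceals the singularities it creates [1]. The hoop conjecture asserts that a horizon appears when, and only when, enough mass lies within a given circumference [2]. At the threshold of collapse, the BH mass follows a power law like that of an order parameter [3].

Analog systems allow such questions to be posed where the microscopic theory is known [4]. A convenient example is the chiral spin chain of Horner, Hallam and Pachos, whose low-energy fermions propagate on a BH background [5, 6]. This chain has now been implemented on superconducting hardware [7]. Hawking radiation from a newly formed horizon has been studied in it [8] and in a related Ising chain [9].

Jaiswal and Shankaranarayanan [10] connected this chain to percolation, using the Fock-space approach of Ref. [11]. From chains with $N\le20$ spins they extracted exponents $\nu_P=1.11$ and $\beta=0.53$, and they expected these to approach the gravitational values $1$ and $1/2$. They also found their hoop criterion insufficient for BH formation. To our knowledge, later work has left three questions open. Does the agreement survive at large $N$? Is there an identity behind it? Does any hoop criterion decide when a horizon forms?

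In this work we answer all three. For the rule of Ref. [10] the agreement fails (Proposition 1). A different rule, read off from the Hamiltonian, gives an identity at finite $N$ (Theorem 1). From it we obtain the horizon and surface gravity of a general smooth profile (Theorem 2), the exponents and their scaling function (Theorem 3), the charged threshold (Theorem 4) and a hoop theorem (Theorem 5).

Our probabilistic tool is 1-independent percolation. Its threshold $3/4$ on a line, and the polynomial that controls it, are known from Refs. [12–14]. The corresponding result on trees, together with the extremal model and inductive method that we adapt, is due to Balister and Bollobás [15]; see also Ref. [16]. The same polynomial has been applied to frustration-free Hamiltonians [17]. Our contribution is to identify this structure with the spectrum of the chiral chain and with its geometry.

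## II. CHIRAL SPIN CHAIN

Like Ref. [10], we use the mean-field Hamiltonian of the XX chain with a scalar chirality term. It has nearest-neighbor (NN) and next-nearest-neighbor (NNN) hopping. On $N=2n$ sites with open ends,

$$
H=-\sum_{j=1}^{N-1}u_j\,c_j^\dagger c_{j+1}-\frac{iv}{2}\sum_{j=1}^{N-2}c_j^\dagger c_{j+2}+\text{H.c.},\tag{1}
$$

where $v>0$ and the $u_j>0$ are arbitrary. Cell $k$ consists of sites $2k-1$ and $2k$, and we write $U_k=u_{2k-1}$.

Let $h_k$ be the single-particle Hamiltonian of the first $k$ cells. Let $J_k$ be the $k\times k$ tridiagonal matrix with diagonal $U_1,\dots,U_k$ and off-diagonal entries $-v/2$. Appendix A shows that

$$
\det h_k=(-1)^k(\det J_k)^2 .\tag{2}
$$

The normalized determinant $Z_k=\det J_k/(U_1\cdots U_k)$ therefore controls the zero modes. It obeys

$$
Z_k=Z_{k-1}-p_kZ_{k-2},\qquad Z_0=Z_1=1,\qquad p_k=\frac{(v/2)^2}{U_{k-1}U_k}.\tag{3}
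$$

We set $p_1=0$. The number $p_k$ compares the two NNN amplitudes joining adjacent cells with the two NN amplitudes inside them.

We say that a run of cells has **collapsed** if its ground state becomes degenerate at some point as the chiral coupling is raised from $0$ to $v$. Every such degeneracy is a level crossing at which a conserved parity flips (Appendix A). In a uniform chain, $J_n$ has eigenvalues $U-v\cos[\pi l/(n+1)]$. Collapse then begins at $v=U/\cos[\pi/(n+1)]$, which tends to the known quantum critical point $v=U$ [5].

## III. ANALOG BH

Let the couplings sample a smooth profile, $U_k=U(ka)$, where $a$ is the cell spacing. The low-energy metric is [5, 10]

$$
ds^2=g\,d\tau^2-\frac{d\mathcal X^2}{g},\qquad g=1-\frac{v^2}{U^2(x)},\qquad d\mathcal X=\frac{dx}{U(x)} .\tag{4}
$$

In the static region the lapse is $\sqrt g$. A horizon $x_h$ is a zero of $g$, and its surface gravity is $\kappa=\frac12|dg/d\mathcal X|=|U'(x_h)|$. Comparing Eqs. (3) and (4) gives $g=1-4p$ as $a\to0$, so a horizon is a point where $p=1/4$.

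Reference [10] chooses $U=\operatorname{sech}(x/\sigma)/\sqrt{2\sigma}$. Put $\sigma_c=1/(2v^2)$ and $\epsilon=1-\sigma/\sigma_c$. For $\epsilon>0$ there are horizons at $\pm x_c$, where $\cosh(x_c/\sigma)=\sqrt{\sigma_c/\sigma}$. Since $\mathcal X=\sqrt2\,\sigma^{3/2}\sinh(x/\sigma)$,

$$
g=\epsilon-\frac{v^2\mathcal X^2}{\sigma^2},\qquad \kappa=\frac v\sigma\sqrt\epsilon .\tag{5}
$$

Direct integration shows that the Komar mass, as defined in Eq. (16) of Ref. [10], can be written

$$
M_{BH}=\frac1{\sigma_c}\sqrt{\frac2\sigma}\,\arctan\Big(\tanh\frac{x_c}{2\sigma}\Big)=\frac1{\sigma\sigma_c}\int_0^{x_c}U\,dx .\tag{6}
$$

Equation (5) describes two-dimensional de Sitter space, which is static *between* its horizons. The Reissner–Nordström (RN) geometry is trapped between its horizons. Its radial metric, with $g=1-2M/r+Q^2/r^2$, is obtained exactly from

$$
U=\frac{vr}{\sqrt{2Mr-Q^2}},\qquad dx=-U\,dr,\qquad r>\frac{Q^2}{2M}.\tag{7}
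$$

We treat both profiles below.

## IV. PERCOLATION MODEL OF THE CHAIN

### A. The deterministic rule

Reference [10] joins two Fock states when they differ by a hop of the dominant type, NN or NNN. The energy density of a cluster is its number of bonds per state times the coupling, and $\rho_T$ is the sum of these densities. This model can be solved (Appendix B).

**Proposition 1.** *For $N=2n$, counting isolated states as clusters, the deterministic model has the following data.*

| Phase | Number of clusters | Largest cluster | $\rho_T$ |
|---|---|---|---|
| NN | $N+1$ | $\binom Nn$ | $U(N^2-1)/6$ |
| NNN | $(n+1)^2$ | $\binom{n}{\lfloor n/2\rfloor}^2$ | $v(n+1)^2(n-1)/3$ |

*On a ring with $n\ge3$, the only change is a factor $N/(N-1)$ or $n/(n-1)$, respectively, in $\rho_T$.*

Thus the cluster number and $\rho_T$, reported to grow exponentially in the NNN phase, grow polynomially. The exponents of Ref. [10] come from the logarithmic slopes of the largest cluster and of $2^N\rho_T$ against $2^N$. At fixed couplings both slopes tend to $1$, in both phases. That prescription therefore gives $\nu_P\to1$ and $\beta\to1$, and it misses the mass exponent $1/2$.

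### B. An exact correspondence

Equation (3) suggests a replacement. The Hamiltonian splits into two identical Majorana chains, each with one fermion mode per cell (Appendix A). We arrange the Fock states of one copy in a binary **Fock tree**. Its vertices at level $k$ are the $2^k$ occupation strings of the first $k$ cells. A bond of level $k$ joins a string of length $k-1$ to one of its two extensions.

A probability law for breaking bonds is **admissible** if:

1. each bond of level $k$ is broken with probability at most $p_k$;
2. sets of bonds with no common vertex are independent.

The first condition makes the competition between NNN and NN hopping probabilistic. The second is 1-independence. It reflects the fact that only adjacent weights $p_k$ exclude each other in Eq. (3).

We ask what connectivity these conditions guarantee. Let $\Theta_k$ be the least probability, over admissible laws, that the cluster of the root reaches level $k$. Let $\mathcal S_k$ be the least mean number of level-$k$ states in that cluster. We define the depth, size and energy of the cluster by

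$$
D=\max\{k\le n:\Theta_k>0\},\qquad \mathcal S=\max_k\mathcal S_k,\qquad E_T=a\sum_{k\le D}U_k .
$$

**Theorem 1.** *For all positive couplings and $1\le k\le n$, the following are equivalent:*

- *(a) the first $k$ cells have not collapsed;*
- *(b) $J_k$ is positive definite;*
- *(c) $\Theta_k>0$.*

*When they hold,*

$$
\mathcal S_k=2^kZ_k=2^k\prod_{l=1}^k\frac{E_l(v)}{E_l(0)},\tag{8}
$$

*where the $E_l$ are the positive eigenvalues of $h_k$. Moreover $\Theta_k=f_0$, where*

$$
q_k=f_k=1,\qquad q_j=1-\frac{p_{j+1}}{q_{j+1}},\qquad f_j=q_jf_{j+1}(2-f_{j+1}).\tag{9}
$$

*For each $k$, one explicit law attains both minima.*

This is our first key result, and it is proved in Appendix B. The quantum transition and the loss of percolation occur at the same coupling, with no limit taken. The next theorem, proved in Appendix C, adds the geometry.

**Theorem 2.** *Let $U\in C^2[0,L]$ be positive and let $n=\lfloor L/a\rfloor$. Suppose that $g>0$ on $[0,x_h)$ and that $x_h\in(0,L)$ is a horizon with $\kappa>0$. As $a\to0$,*

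$$
\Theta_{\lfloor x/a\rfloor}\to
\begin{cases}\Theta\equiv\dfrac{4\sqrt{g(0)}}{\big(1+\sqrt{g(0)}\big)^2},&0<x\le x_h,\\[3mm]0,&x_h<x\le L,\end{cases}\tag{10}
$$

$$
D=\frac{x_h}{a}+\big(z_1+o(1)\big)\Big(\frac{v}{2\kappa a}\Big)^{1/3},\tag{11}
$$

$$
a\ln\mathcal S\to\int_0^{x_h}\ln\big(1+\sqrt g\big)\,dx,\qquad E_T\to\int_0^{x_h}U\,dx .\tag{12}
$$

*Here $z_1=2.338\ldots$ is the first zero of $\mathrm{Ai}(-z)$.*

The percolating region is therefore the static one, and the horizon is its boundary. The percolation probability measures the lapse at the root. The cluster grows exponentially, at a rate that vanishes at the horizon. It then overshoots by a number of cells that measures $\kappa$, much as a front width measures the gradient in gradient percolation [18].

### C. Percolation exponents

Consider a family of positive $C^2$ profiles, with $U'<0$ on $(0,L]$, whose static region closes at $\epsilon=0$:

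$$
g=\epsilon-(x/b)^d+o(|\epsilon|+x^d)\qquad\text{as }(x,\epsilon)\to(0,0).
$$

Here $b>0$ and $d\ge2$. A generic maximum of $U$ has $d=2$.

**Theorem 3.** *Set $\beta=1/d$ and $\nu=1/2+1/d$. As $\epsilon\downarrow0$, the limits in Theorem 2 satisfy*

$$
\Theta\simeq4\epsilon^{1/2},\qquad E_T\simeq vb\,\epsilon^{\beta},\qquad a\ln\mathcal S\simeq b\,\epsilon^{\nu}\int_0^1\sqrt{1-s^d}\,ds .\tag{13}
$$

*For small fixed $\epsilon<0$, the depth $D$ stays bounded as $a\to0$. In the critical window $\epsilon=\lambda(a/b)^{1/\nu}$, with $\lambda$ fixed and $a\to0$,*

$$
E_T\simeq vb\,(a/b)^{\beta/\nu}\,s_*(\lambda).\tag{14}
$$

*The scaling function $s_*(\lambda)$ is the first positive zero of the solution of $\Phi''=(\lambda-s^d)\Phi$ with $\Phi(0)=0$ and $\Phi'(0)=1$.*

Since $N\propto1/a$, Eq. (14) is the standard finite-size scaling form with correlation-length exponent $\nu$.

The profile of Ref. [10], rooted at its center $x=0$, has $d=2$ and $b=\sigma_c$. Hence

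$$
\nu=1,\qquad\beta=\tfrac12 .
$$

This is our second key result. The agreement also extends beyond exponents, because Eqs. (6) and (12) give $E_T\to\sigma\sigma_cM_{BH}$ for *every* $\sigma<\sigma_c$, provided $L>x_c$. Table I collects the results.

| Percolation quantity | Continuum value | Near threshold | Exponent | Fit in Ref. [10] |
|---|---|---|---|---|
| Size, $a\ln\mathcal S$ | $\int_0^{x_c}\ln(1+\sqrt g)\,dx$ | $\frac\pi4\sigma_c\,\epsilon$ | $\nu=1$ | $1.11$ |
| Energy, $E_T$ | $\sigma\sigma_cM_{BH}$ | $v\sigma_c\,\epsilon^{1/2}$ | $\beta=1/2$ | $0.53$ |
| Probability, $\Theta$ | $4v\sigma\kappa/(v+\sigma\kappa)^2$ | $4\epsilon^{1/2}$ | $1/2$ | none |

*Table I. Exact results for the sech profile. The last column refers to the deterministic rule.*

For the RN profile the transition is the birth of a trapped region. The lattice delays it by a definite amount.

**Theorem 4.** *Take the profile (7) on a fixed interval $r_1\le r\le r_2$ with $|Q|/2<r_1<|Q|<r_2$. Let $M=|Q|+\lambda a/(2v)$ with $\lambda$ fixed. For all sufficiently small $a$, we have $\Theta_n>0$ if $\lambda<1$ and $\Theta_n=0$ if $\lambda>1$.*

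The charged analog BH thus forms at $M\simeq|Q|+a/(2v)$, which tends to the extremal mass. Theorems 3 and 4 are proved in Appendix C.

### D. Hoop conjecture and cosmic censorship

Consider an infinite chain with a background coupling $U_\infty=v\cosh\theta$, where $\theta>0$. Let $0<U_k\le U_\infty$ be otherwise arbitrary. Lowering $U$ lowers $g$, as adding mass does, so we assign to cell $k$ the mass $m_k=2(U_\infty-U_k)/v$. For a block $B$ of $|B|$ consecutive cells, define

$$
\mathcal M(B)=\sum_{k\in B}m_k,\qquad \mathcal C(B)=\mu|B|+C_0,\qquad \eta=\sup_B\frac{\mathcal M(B)}{\mathcal C(B)},
$$

where $\mu=4\sinh^2(\theta/2)$ and $C_0=2(1-e^{-\theta})$. The circumference $\mathcal C$ is the length of the block, in units fixed by the background, plus a contribution from its two ends.

**Theorem 5.** *If $\eta>1$, some finite run of cells has collapsed. If $\eta\le(\sqrt5-1)/2$, none has. Neither constant can be improved uniformly in the background.*

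The proof is in Appendix D. For a fixed continuous profile, the gap between the two conditions closes as $a\to0$. If $g\ge0$ everywhere, then $m_k\le\mu$, so $\eta\le1$ and there is no collapse. If $g<0$ somewhere, then $m_k/\mu$ exceeds a constant greater than $1$ on a block of order $1/a$ cells, so $\eta>1$. In this limit, $\mathcal M(B)>\mathcal C(B)$ for some block is necessary and sufficient for collapse.

A limited form of censorship also follows. The $2\times2$ principal minors of $J_D$ are positive, so $U_{k-1}U_k>v^2/4$ for $2\le k\le D$. The guaranteed cluster therefore cannot extend into a region where $U\to0$ and $g\to-\infty$. The RN singularity, where $g\to+\infty$, lies outside the range $g<1$ that the chain can represent.

## V. CONCLUSIONS

The percolation picture proposed in Ref. [10] becomes exact once the bond probabilities are taken from the determinant of the Hamiltonian. The first ground-state crossing and the loss of guaranteed percolation coincide at finite size. In the continuum limit both mark the horizon, because $g=1-4p$ vanishes at the threshold of 1-independent percolation. This yields the exponents $1$ and $1/2$, their scaling function and the full mass curve. The same matrix $J$ yields a two-sided hoop criterion.

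These results concern the mean-field Hamiltonian on a prescribed background. They do not address dynamical collapse in Einstein's theory, whose exponents depend on the matter model. Whether a similar identity survives the four-fermion terms of the full chiral chain remains open.

## Appendix A: Majorana form and the determinant

Write $c_j=i^j(\alpha_j+i\alpha_j')/2$, with Majorana operators $\alpha_j,\alpha_j'$. The phases $i^j$ turn $h_n$ into $-iK$, where $K$ is real and antisymmetric, with $K_{j,j+1}=u_j$ and $K_{j,j+2}=-v/2$. The mixed terms cancel by antisymmetry, leaving

$$
H=-\frac i4\sum_{j,l}K_{jl}\big(\alpha_j\alpha_l+\alpha'_j\alpha'_l\big).
$$

Each copy is an Ising chain with Dzyaloshinskii–Moriya coupling, of the kind used in Ref. [9]. The pair $\alpha_{2k-1},\alpha_{2k}$ forms the fermion mode of cell $k$.

Let $P_k$ be the Pfaffian of the leading $2k\times2k$ block of $K$. Site $2k$ can be paired only with $2k-1$ or $2k-2$. In the second case, $2k-1$ must be paired with $2k-3$, and the two pairs cross. Hence

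$$
P_k=U_kP_{k-1}-\tfrac14v^2P_{k-2},\qquad P_0=1,\quad P_1=U_1 .
$$

This is also the recursion for $\det J_k$, so $P_k=\det J_k$. The determinant of an antisymmetric matrix is the square of its Pfaffian, which gives Eqs. (2) and (3). The eigenvalues of $h_k$ come in pairs $\pm E_l$, so $|\det J_k|=\prod_lE_l$.

The many-body ground state is degenerate exactly when $\det h_k=0$. As a function of $v$, we have $Z_k=\det(1-vA)$, where $A$ is symmetric and tridiagonal with nonzero off-diagonal entries. Such a matrix has simple eigenvalues, so $P_k$ changes sign at each zero. The ground-state parity of a Majorana chain is the sign of its Pfaffian [19], so the parity of each copy flips there.

## Appendix B: The two percolation models

### 1. Proof of Proposition 1

Transpositions along the edges of a connected graph generate all permutations of its sites. A Fock cluster is therefore specified by the particle number on each connected component of the hopping graph. The NN graph has one component of $N$ sites, and the NNN graph has two components of $n$ sites. This gives the numbers and sizes of the clusters.

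With $l$ particles on an open path of $R$ sites there are $(R-1)\binom{R-2}{l-1}$ bonds, or $l(R-l)/R$ per state. Summing over $l$ gives $(R^2-1)/6$. In the NNN phase the densities of the two components add, so $\rho_T/v=2(n+1)(n^2-1)/6$. A ring has $R$ links in place of $R-1$. ∎

### 2. Proof of Theorem 1

*Equivalence of (a) and (b).* The matrix $J_k$ is affine in $v$ and positive definite at $v=0$. If it is positive definite at $v$, it is so on all of $[0,v]$. Otherwise its lowest eigenvalue vanishes somewhere in that interval. Now apply Eq. (2).

Let $J_{[j,k]}$ be the block of $J_k$ on cells $j,\dots,k$. Expanding along its first row shows that

$$
q_j=\frac{\det J_{[j,k]}}{U_j\det J_{[j+1,k]}}\qquad(1\le j\le k),
$$

for as long as the recursion (9) is defined. By Sylvester's criterion, (b) holds exactly when $q_1,\dots,q_k>0$. In that case $q_0=1$ and $\prod_jq_j=Z_k$.

*Lower bound on $\mathcal S_k$.* Assume (b), and fix an admissible law and a path from the root to level $k$. Let $A_j$ be the event that its bonds of levels $j+1,\dots,k$ are intact, with $A_k$ and $A_{k+1}$ certain. The bond of level $j+1$ is independent of $A_{j+2}$, so

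$$
\mathbb P(A_j)\ge\mathbb P(A_{j+1})-p_{j+1}\mathbb P(A_{j+2}).
$$

Downward induction gives $\mathbb P(A_j)\ge q_j\mathbb P(A_{j+1})$. Thus $\mathbb P(A_0)\ge Z_k$ and $\mathcal S_k\ge2^kZ_k$.

*Lower bound on $\Theta_k$.* Let $I$ be a vertex of level $j<k$, joined to its children $I_0,I_1$ by bonds $e_0,e_1$. Let $F_I$ be the event that an intact downward path joins $I$ to level $k$. Put $G_I=F_{I_0}\cup F_{I_1}$, so that $F_I\subset G_I$. At level $k$ both events are taken to be certain. We claim that $\mathbb P(F_I)\ge q_j\mathbb P(G_I)$.

Suppose that $G_I$ occurs and $F_I$ does not. Then one of two things happens:

- $e_0$ is broken and $G_{I_0}$ occurs;
- $F_{I_0}$ fails, $e_1$ is broken and $G_{I_1}$ occurs.

In each case the listed events depend on sets of bonds with no common vertex. Using the claim at level $j+1$,

$$
\mathbb P(G_I\setminus F_I)\le\frac{p_{j+1}}{q_{j+1}}\Big[\mathbb P(F_{I_0})+\big(1-\mathbb P(F_{I_0})\big)\mathbb P(F_{I_1})\Big]=(1-q_j)\,\mathbb P(G_I).
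$$

This proves the claim. Since $F_{I_0}$ and $F_{I_1}$ are independent, a second induction gives $\mathbb P(F_I)\ge f_j$. Hence $\Theta_k\ge f_0>0$.

*The extremal law.* Mark each vertex of level $j\le k$ independently with probability $q_j$. Break a bond exactly when its child is marked and its parent is not. A bond of level $j+1\le k$ then breaks with probability $(1-q_j)q_{j+1}=p_{j+1}$, so the law is admissible. Every vertex of level $k$ is marked, so it is joined to the root exactly when all its ancestors are marked. Both lower bounds are therefore attained. Appendix A gives the second equality in Eq. (8).

*Failure of (b).* Let $j\ge1$ be the largest index with $q_j\le0$. Use the same law, but mark no vertex of level $j$ or less. Bonds of level $j+1$ now break with probability $q_{j+1}\le p_{j+1}$, so the law is still admissible. Every path from the unmarked root to level $k$ contains a broken bond. Hence $\Theta_k=\mathcal S_k=0$. ∎

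## Appendix C: Continuum limit and critical exponents

### 1. Locating the end of the cluster

Put $\phi_0=0$ and $\phi_{k+1}=(2/v)^k\det J_k$. Then

$$
\phi_{k+1}-2\phi_k+\phi_{k-1}=W_k\phi_k,\qquad W_k=2\Big(\frac{U_k}v-1\Big).\tag{C1}
$$

The coefficient $W_k$ has the sign of $g(ka)$ and equals $g+O(g^2)$ near a horizon. By Theorem 1, if $D<n$ then $D+2$ is the first positive index at which $\phi\le0$. We use three facts.

**(F1) Comparison.** The ratio $\rho_k=\phi_{k+1}/\phi_k$ obeys $\rho_k=2+W_k-1/\rho_{k-1}$, which is increasing in $\rho_{k-1}>0$. The ratios of two solutions therefore stay ordered while both solutions are positive. Also, the inequality $\rho\ge1$ is preserved wherever $W\ge0$.

**(F2) Convergence.** Let $s=\delta(k-k_0)$ with $\delta\to0$. Suppose that $W_k=\delta^2[w(s)+o(1)]$ uniformly on bounded intervals, with $w$ continuous. In the variables $\phi_k$ and $(\phi_k-\phi_{k-1})/\delta$, Eq. (C1) is an Euler scheme for $\Phi''=w\Phi$. By the discrete Gronwall inequality, both variables converge locally uniformly when their normalized initial values do. The zeros of $\Phi$ are simple, so the position of the first zero converges too.

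**(F3) Entry from a static region.** Suppose also that $w\to+\infty$ as $s\to-\infty$, and that $W_k\ge0$ whenever $s\le-S$, for all large fixed $S$. By (F1), the ratio at $s=-S$ lies in $[1,\infty]$. It is then bracketed by the ratios of the solutions with Neumann and Dirichlet data there.

Let $\Phi_-$ and $\Phi_+$ be solutions that decay and grow, respectively, as $s\to-\infty$. The two bracketing solutions converge by (F2) to multiples of $\Phi_-+c\,\Phi_+$, where $c$ equals $-\Phi_-'/\Phi_+'$ or $-\Phi_-/\Phi_+$ evaluated at $-S$. Both values tend to zero as $S\to\infty$. Letting $\delta\to0$ and then $S\to\infty$, the first zero of $\phi$, and its logarithmic slope before that zero, converge to those of $\Phi_-$.

### 2. Proof of Theorem 2

*Depth.* Take $k_0=x_h/a$ and $\delta=(2\kappa a/v)^{1/3}$. Since $U'(x_h)=-\kappa$, Taylor expansion gives $w=-s$, and so $\Phi_-=\mathrm{Ai}(-s)$. Fact (F3) yields $\delta(D-k_0)\to z_1$, which is Eq. (11). The limit of $E_T$ is then a Riemann sum.

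*Local ratios.* Let $k=\lfloor x/a\rfloor$ with $0<x\le x_h$. Then $p_j\le1/4$ for $j\le k$, so all $q_j$ lie in $[\frac12,1]$. Fix $0<y<x$ and put $g_*=\min_{[0,y]}g>0$.

For $2\le j\le y/a$ we have $4p_j\le1-g_*$. The map $q\mapsto1-p_j/q$ therefore contracts $[\frac12,1]$ by a factor $1-g_*$. Its fixed point is $\frac12\big(1+\sqrt{g(ja)}\big)+O(a)$, and it moves by $O(a)$ per step. Hence

$$
2q_j=1+\sqrt{g(ja)}+O(a)+O\big((1-g_*)^{y/a-j}\big),\qquad1\le j\le y/a .\tag{C2}
$$

*Size.* Take $x=x_h$. We have $\ln\mathcal S_k=\sum_{j=1}^k\ln2q_j$, with every term in $[0,\ln2]$. Applying Eq. (C2) and letting $y\uparrow x_h$ gives the integral in Eq. (12).

Equation (3) gives $Z_l/Z_{l-1}\ge\frac12$ for $l\le k$, and $Z_l\le Z_{l-1}$ for $l\le D$. Hence $\mathcal S_k\le\mathcal S\le2^{D-k}\mathcal S_k$. Since $a(D-k)\to0$, the same limit holds for $a\ln\mathcal S$.

*Probability.* Return to general $x\le x_h$. Equation (9) implies

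$$
\frac1{f_j}=\frac1{2q_j}\Big(\frac1{f_{j+1}}+\frac1{2-f_{j+1}}\Big)\le\frac1{2q_j}\Big(\frac1{f_{j+1}}+1\Big).
$$

Because $2q_j\ge1$, we have $1/f_j\le k+1$ for all $j$. For $j+1\le y/a$ we also have $2q_j\ge2-4p_{j+1}\ge1+g_*$. Iterating gives $1/f_{j_0}\le1/g_*+o(1)$ for every fixed $j_0$, so $f_{j_0}\in[g_*/2,1]$ for small $a$.

For $1\le j<j_0$, Eq. (C2) gives $q_j\to q=\frac12\big(1+\sqrt{g(0)}\big)$. The iterates of the increasing concave map $f\mapsto qf(2-f)$ converge to $2-1/q$, uniformly on $[g_*/2,1]$. Letting $a\to0$ and then $j_0\to\infty$ gives $f_1\to2-1/q$. Finally, $f_0=f_1(2-f_1)$ gives the first line of Eq. (10). The second line follows from Eq. (11). ∎

### 3. Proof of Theorem 3

For small $\epsilon>0$ there is a unique horizon, at $x_h\simeq b\epsilon^{1/d}$, and Theorem 2 applies. Substituting $x=b\epsilon^{1/d}s$ in Eqs. (10) and (12) gives Eq. (13).

For small $\epsilon<0$ we have $U_k\le U(0)<v$. Positivity of $J_D$ implies positivity of the uniform matrix with diagonal $U(0)$. Hence $D+1<\pi/\arccos[U(0)/v]$ for every $a$.

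In the critical window, take $k_0=0$ and $\delta=(a/b)^{d/(d+2)}$. Then $\epsilon=\lambda\delta^2$ and $(ka/b)^d=\delta^2s^d$, so $w=\lambda-s^d$. The zero $s_*(\lambda)$ exists because $w\to-\infty$. Fact (F2) gives $\delta D\to s_*(\lambda)$. Since $U_k\to v$ uniformly for $k\le D$, we have $E_T\simeq vaD$, which is Eq. (14). ∎

### 4. Proof of Theorem 4

Write $g=[(r-M)^2-(M^2-Q^2)]/r^2$. Place $k_0$ at $r=M$ and take $\delta=\sqrt{a/(v|Q|)}$. Then $w=s^2-\lambda$, and $W_k\ge0$ outside a bounded range of $s$. Thus (F3) applies.

Choose $\Phi_-$ positive near $-\infty$, and let $\Psi=e^{-s^2/2}$, which solves the equation with $\lambda=1$. Integrating the Wronskian gives

$$
\Psi^2\,(\Phi_-/\Psi)'=(1-\lambda)\int_{-\infty}^s\Psi\,\Phi_-\,ds' .
$$

Let $\lambda>1$, and suppose that $\Phi_-$ stays positive. Then $(\Phi_-/\Psi)'\le-c\,e^{s^2}$ for $s\ge0$ and some $c>0$, which is a contradiction. So $\Phi_-$ has a zero, and $D<n$.

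Let $\lambda<1$. Then $\Phi_-/\Psi$ increases, so $\Phi_-$ stays positive, and

$$
\Phi_-(s)\ge c\,e^{-s^2/2}\int_0^se^{s'^2}ds'\to\infty .
$$

There is therefore a point beyond the range where $W_k<0$ at which $\Phi_-'>0$. For small $a$, the lattice solution reaches this point without a zero and has $\rho>1$ there. By (F1) it stays positive to the end of the chain, so $D=n$. ∎

## Appendix D: Hoop theorem

We prove Theorem 5. By Theorem 1, some finite run has collapsed exactly when a finitely supported real sequence $\psi\ne0$ has $\langle\psi,J\psi\rangle\le0$. With $(\nabla\psi)_k=\psi_{k+1}-\psi_k$, this condition reads

$$
\sum_km_k\psi_k^2\ \ge\ \|\nabla\psi\|^2+\mu\|\psi\|^2 .\tag{D1}
$$

*Sufficiency.* Choose $B$ with $\mathcal M(B)>\mathcal C(B)$, and put $\psi_k=e^{-\theta\,\mathrm{dist}(k,B)}$. The expression $(2+\mu)\psi_k-\psi_{k+1}-\psi_{k-1}$ vanishes outside $B$, and its sum over $B$ is $\mathcal C(B)$. The right side of Eq. (D1) therefore equals $\mathcal C(B)$, while the left side is at least $\mathcal M(B)$. The inequality is strict, so it survives truncation of $\psi$ far from $B$.

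*Necessity.* We use the level-set method of capacitary inequalities [20]. Each set $\{k:\psi_k^2>t\}$ is a union of maximal blocks, and each block obeys $\mathcal M\le\eta\,\mathcal C$. The number of blocks, integrated over $t>0$, equals

$$
\tfrac12\sum_k|\psi_{k+1}^2-\psi_k^2|\le\|\psi\|\,\|\nabla\psi\| .
$$

Put $X=\sqrt\mu\,\|\psi\|$ and $Y=\|\nabla\psi\|$, and note that $C_0=2e^{-\theta/2}\sqrt\mu<2\sqrt\mu$. The case $\eta=0$ is trivial. For $\eta>0$, integration over $t$ gives

$$
\sum_km_k\psi_k^2\le\eta\big(\mu\|\psi\|^2+C_0\|\psi\|\,\|\nabla\psi\|\big)<\eta\,(X^2+2XY)\le\eta\,\Gamma\,(X^2+Y^2).
$$

Here $\Gamma=(1+\sqrt5)/2$ is the largest eigenvalue of the form $X^2+2XY$. If $\eta\le1/\Gamma=(\sqrt5-1)/2$, then Eq. (D1) cannot hold.

*Optimality.* Take $m_k=\mu$ on a long block and $m_k=0$ elsewhere. Then $\eta$ is arbitrarily close to $1$, yet Eq. (D1) never holds.

For the other constant, fix $\eta>1/\Gamma$ and take $m_k=\eta(\mu+C_0\delta_{k0})$. This profile has hoop ratio exactly $\eta$, and its couplings are positive for small $\theta$. Use $\psi_k=e^{-t\theta|k|}$. As $\theta\to0$, the ratio of the left side of Eq. (D1) to the right side tends to $\eta(1+2t)/(1+t^2)$. At $t=1/\Gamma$ this equals $\eta\Gamma>1$. After truncating $\psi$, we conclude that the chain collapses. ∎

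## References

1. R. Penrose, Riv. Nuovo Cimento **1**, 252 (1969).
2. K. S. Thorne, in *Magic Without Magic*, edited by J. Klauder (Freeman, 1972).
3. M. W. Choptuik, Phys. Rev. Lett. **70**, 9 (1993).
4. W. G. Unruh, Phys. Rev. Lett. **46**, 1351 (1981).
5. M. D. Horner, A. Hallam and J. K. Pachos, Phys. Rev. Lett. **130**, 016701 (2023).
6. E. Forbes et al., *Exploring interacting chiral spin chains in terms of black hole physics*, arXiv:2305.19169.
7. R. Smith, E. Forbes, I. A. Sofos, A. Hallam and J. K. Pachos, *Simulating black hole thermality and interior scrambling on a superconducting quantum processor*, arXiv:2608.19318.
8. N. Jaiswal and S. Shankaranarayanan, *Emergent Hawking radiation and quantum sensing in a quenched chiral spin chain*, arXiv:2602.04593.
9. S. Kinoshita, K. Murata, D. Yamamoto and R. Yoshii, *Spontaneous Hawking radiation from dynamical black-hole formation in quantum spin systems*, arXiv:2610.07794.
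10. N. Jaiswal and S. Shankaranarayanan, *Analog charged black hole formation via percolation: Exploring cosmic censorship and Hoop conjecture*, arXiv:2502.09317.
11. S. Roy, D. E. Logan and J. T. Chalker, *Exact solution of a percolation analogue for the many-body localisation transition*, arXiv:1812.05115.
12. J. B. Shearer, Combinatorica **5**, 241 (1985).
13. T. M. Liggett, R. H. Schonmann and A. M. Stacey, Ann. Probab. **25**, 71 (1997).
14. A. D. Scott and A. D. Sokal, J. Stat. Phys. **118**, 1151 (2005).
15. P. Balister and B. Bollobás, Combin. Probab. Comput. **21**, 11 (2012).
16. P. Mathieu and C. Temmel, *K-independent percolation on trees*, arXiv:1103.1291.
17. O. Sattath, S. C. Morampudi, C. R. Laumann and R. Moessner, Proc. Natl. Acad. Sci. USA **113**, 6433 (2016).
18. B. Sapoval, M. Rosso and J.-F. Gouyet, J. Physique Lett. **46**, L149 (1985).
19. A. Yu. Kitaev, Phys.-Usp. **44** (suppl.), 131 (2001).
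20. V. Maz'ya, *Sobolev Spaces*, 2nd ed. (Springer, 2011).
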